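\documentclass{amsart}
\usepackage{amssymb,esint}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\epsilon}
\newcommand{\A}{\mathbf A}
\newcommand{\D}{\mathbf D}
\newcommand{\bb}{\mathbf b}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[A converse to the Kato square root theorem]{A converse to the Kato square root theorem for elliptic and parabolic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which unbounded coefficients Kato's square root estimate holds. Let $L=-\nabla\cdot((\A+\D)\nabla\ )$, with $\A$ complex and coercive and $\D$ real and skew-symmetric, and assume only a uniform local $L^p$ bound, $p>n$. Then $\|\sqrt L f\|_2\lesssim\|\nabla f\|_2$ holds if and only if $\A$ is bounded and $\D$ is in $BMO$, up to a term which does not affect $L$. A single estimate of fractional order already has this consequence. For parabolic operators with a time-dependent divergence-free drift, the square root estimate holds when the drift is in parabolic $BMO^{-1}$, and its constant controls the norm of the drift in that space.
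\end{abstract}
\maketitle

\section{Introduction}

Let $\A$ be a measurable complex $n\times n$ matrix on $\R^n$, $n\ge2$, such that
\begin{equation}\label{coer}
\Re\,\A\xi\cdot\overline\xi\ge\kappa|\xi|^2,\qquad \xi\in\C^n,
\end{equation}
for some $0<\kappa\le1$. Let $\D$ be real and skew-symmetric, and put
\begin{equation}\label{op}
L=-\nabla\cdot\left((\A+\D)\nabla\ \right).
\end{equation}
The square root problem concerns the inequality
\begin{equation}\label{kato}
\|\sqrt L\,f\|_2\le K\|\nabla f\|_2,\qquad f\in H^1(\R^n).
\end{equation}

Kato \cite{K1} proved the analogue of \eqref{kato} for powers smaller than $\frac12$ of any operator given by a closed sectorial form. McIntosh \cite{Mc1} showed that the power $\frac12$ is not covered by an abstract theorem of this kind. For bounded coefficients, \eqref{kato} was obtained in one dimension in \cite{CMM}, under Gaussian bounds in \cite{HLM}, and in general in \cite{AHLMT}.

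Escauriaza and Hofmann \cite{EH} then proved \eqref{kato} for $\A$ bounded and $\D$ in $BMO$. This class arises from divergence-free drifts \cite{SSSZ,QX}, and it now has a theory of $L^p$ estimates and boundary value problems \cite{HLMP1,HLMP2,PPU}. The parabolic square root problem was solved for bounded coefficients in \cite{Ny,AEN}, and for $\D$ in $L^\infty(\R,BMO(\R^n))$ by Ataei and Nystr\"om \cite{AN}.

These are all sufficient conditions. In the elliptic case every proof starts from the bound
\begin{equation}\label{form}
\Big|\int(\A+\D)\nabla f\cdot\nabla\overline g\,dx\Big|\le N\|\nabla f\|_2\|\nabla g\|_2,\qquad f,g\in C_0^\infty(\R^n),
\end{equation}
which Maz'ya and Verbitsky \cite{MV} have characterized. However, $L$ is accretive whatever the size of the coefficients, so \eqref{kato} makes sense without \eqref{form}. If \eqref{kato} is known for both $L$ and $L^*$, then \eqref{form} follows by the Cauchy--Schwarz inequality. From $L$ alone it cannot be deduced by functional analysis, as the following example in the style of \cite{Mc1} shows.

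On $\ell^2(\mathbb Z)$ let $Se_k=4^ke_k$ and $Ue_k=e_{k-1}$. Let $\beta$ map the unit disc conformally onto the strip $1<\Re z<2$, and set $L_0=\beta(U/2)S$. For finitely supported $f$ and $g=\sqrt Sf$ one has $\langle L_0f,f\rangle=\langle\beta(U)g,g\rangle$. Thus the real part of the form is comparable to $\|\sqrt Sf\|^2$, but the form is unbounded in this norm, because $\beta$ is unbounded. On the other hand $\|L_0f\|\approx\|Sf\|$, and $L_0$ is m-accretive by the method of continuity along the segment from $S$ to $L_0$. The Heinz--Kato inequality \cite{K2} gives $\|\sqrt{L_0}f\|\approx\|\sqrt Sf\|$.

The aim of this paper is to show that nothing of the kind happens for differential operators. We include the whole real skew-symmetric part of the coefficients in $\D$, so that the matrix $(\Re a_{ij})$ is symmetric. Our only assumption on their size is that, for some $p>n$,
\begin{equation}\label{loc}
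\sup_{Q}\int_Q|\A|^p+|\D-m_Q(\D)|^p\,dx<\infty,
\end{equation}
where $Q$ ranges over the \emph{unit} cubes and $m_Q$ is the mean over $Q$.

As in \cite{Zh}, the operator is defined by approximation. Let $\A_k$ equal $\A$ where $|\A|\le k$ and the identity elsewhere, and let $\D_k$ be obtained by truncating the entries of $\D$ at $\pm k$. By $L$ we mean any m-accretive operator whose resolvents are the strong limits of those of the corresponding operators $L_k$, along a subsequence. We shall see that there is at least one.

\begin{theorem}\label{T1}
Assume \eqref{coer} and \eqref{loc}, and let $\frac12+\frac n{2p}<s\le1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\A$ is bounded, and $\nabla\cdot\D=\nabla\cdot\D'$ for some real skew-symmetric $\D'$ in $BMO(\R^n)$.
\item[(ii)] $\sqrt L$ and $\sqrt{L^*}$ have domain $H^1(\R^n)$, and $\|\sqrt Lf\|_2\approx\|\nabla f\|_2\approx\|\sqrt{L^*}f\|_2$.
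\item[(iii)] The domain of $\sqrt L$ contains $H^1(\R^n)$, and \eqref{kato} holds for some $K$.
\item[(iv)] There is $K$ such that $\|f-e^{-tL}f\|_2\le Kt^{s/2}\|(-\Delta)^{s/2}f\|_2$ for all $t>0$ and $f\in H^1(\R^n)$.
\end{enumerate}
If \textup{(iv)} holds, then $\|\A\|_\infty$ and $\|\D'\|_{BMO}$ are bounded in terms of $n,p,s,\kappa$ and $K$, independently of the supremum in \eqref{loc}.
\end{theorem}

The implication from (i) to (ii) is the theorem of \cite{EH}. What we prove is that (iv) implies (i). So, under \eqref{loc}, both hypotheses of \cite{EH} are necessary, and \eqref{kato} passes automatically from $L$ to $L^*$. Condition (iv) follows from $\|L^{s/2}f\|_2\lesssim\|(-\Delta)^{s/2}f\|_2$. Hence this estimate, for one admissible $s<1$, implies the endpoint estimate. We do not know whether the restrictions on $p$ and $s$ can be relaxed.

We turn to drifts which depend on time. On $\R^{n+1}$ consider
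\[
\cH=\partial_t-\nabla\cdot(\A(x,t)\nabla\ )+\bb(x,t)\cdot\nabla ,
\]
where $\nabla$ acts in $x$, $\A$ satisfies \eqref{coer} and $\|\A\|_\infty\le\kappa^{-1}$, and $\bb$ is a real distribution with $\nabla\cdot\bb=0$. Let $D_t^{1/2}$ have symbol $|\tau|^{1/2}$, and let $E$ be the space of $f\in L^2(\R^{n+1})$ for which
\[
\|f\|_E=\big(\|\nabla f\|_2^2+\|D_t^{1/2}f\|_2^2\big)^{1/2}
\]
is finite. We say that $\bb$ is in parabolic $BMO^{-1}$ if there is a constant, the least being denoted $\|\bb\|_*$, such that for all parabolic cubes $Q$
\begin{equation}\label{bmo}
|\langle\bb,g\rangle|\le\|\bb\|_*\,|Q|^{1/2}\|g\|_E,\qquad g\in C_0^\infty(Q).
\end{equation}
The operator $\cH$ is defined in Section \ref{S3}, when $\bb$ is bounded or satisfies \eqref{bmo}.

\begin{theorem}\label{T2}
\textup{(i)} If $\|\bb\|_*<\infty$, then $\cH$ is m-accretive, the domain of $\sqrt{\cH}$ is $E$, and
\begin{equation}\label{pkato}
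K^{-1}\|f\|_E\le\|\sqrt{\cH}\,f\|_2\le K\|f\|_E,\qquad f\in E,
\end{equation}
with $K=K(n,\kappa,\|\bb\|_*)$. The same is true of $\cH^*$.

\textup{(ii)} If $\bb$ is bounded, the domain of $\sqrt{\cH}$ is $E$, and \eqref{pkato} holds, then $\|\bb\|_*\le N(n,\kappa,K)$, independently of $\|\bb\|_\infty$.
\end{theorem}

Mollifications of a field satisfying \eqref{bmo} are bounded and satisfy \eqref{bmo} with the same constant, and \eqref{bmo} is preserved by limits of distributions. Consequently, \emph{a divergence-free distribution is in parabolic $BMO^{-1}$ if and only if it is a limit of bounded divergence-free drifts for which \eqref{pkato} holds uniformly.} Unlike Theorem \ref{T1}, part (ii) uses both inequalities in \eqref{pkato}, though again nothing is assumed of the adjoint.

The class \eqref{bmo} contains the drifts of \cite{AN}. By Poincar\'e's inequality it contains every $\bb$ with $\fint_Q|\bb|^2\lesssim r^{-2}$ on parabolic cubes of side $r$, a bound which is invariant under the Navier--Stokes scaling. It also contains $\bb=D_t^{1/2}\mathbf c(t)$ with $\mathbf c\in BMO(\R)$. These are the velocities of frames whose motion satisfies the condition of Lewis and Murray \cite{LM}.

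The main difficulty is that, without \eqref{form}, we have no Gaffney bounds with which to begin. Lemma \ref{L1} extracts them from (iv). It combines a comparison of an accretive operator with its adjoint, in the spirit of \cite{K1}, with the analytic conjugation of \cite{CT} and an iteration over scales. After that, the $T(b)$ argument of \cite{AT,HLM,AHLMT} can be run with no bound on the coefficients (Lemma \ref{L2}). It yields the square root estimate for the adjoint, and hence \eqref{form}. The two theorems are proved in the next two sections.

Below, $\|\cdot\|$ is the $L^2$ norm or the operator norm on $L^2$, and $\delta(Q)$ is the side length of $Q$. The letters $N,c$ and the sign $\lesssim$ refer to constants which depend only on the parameters allowed in the statement being proved. Constants called $C$ may also depend on the supremum in \eqref{loc}, or on $\|\bb\|_\infty$.

\section{Proof of Theorem \ref{T1}}\label{S2}

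The two lemmas of this section are also needed for Theorem \ref{T2}, so we state them on both $\R^n$ and $\R^{n+1}$. On $\R^{n+1}$, cubes and distances are parabolic, and the size of a frequency $\zeta=(\xi,\tau)$ is $|\zeta|=(|\xi|^2+|\tau|)^{1/2}$. On $\R^n$ the variables $t,\tau$ are to be ignored, so that $E=H^1$ and $\|f\|_E=\|\nabla f\|$. We put
\[
\|f\|_\lambda=(\|f\|^2+\lambda^2\|f\|_E^2)^{1/2},
\]
and denote the dual norm by $\|\cdot\|_{\lambda,*}$. Let $S_j$ be the usual smooth Fourier cut-off, with symbol $1$ for $|\zeta|\le2^j$ and $0$ for $|\zeta|\ge2^{j+1}$, and let $\Delta_j=S_j-S_{j-1}$.

For an m-accretive operator $\cL$ write $R_\lambda=(1+\lambda^2\cL)^{-1}$ and $T_\lambda=1-R_\lambda$. Both are contractions, and
\begin{equation}\label{energy}
\Re\langle T_\lambda f,f\rangle=\|T_\lambda f\|^2+\lambda^2\Re\langle\cL R_\lambda f,R_\lambda f\rangle .
\end{equation}
If $\cL$ is injective, McIntosh's quadratic estimates \cite{Mc2} give, with absolute constants,
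\begin{equation}\label{quad}
\|\sqrt{\cL}f\|^2\approx\int_0^\infty\|\lambda^{-1}T_\lambda f\|^2\,\tfrac{d\lambda}\lambda,
\end{equation}
and $f$ is in the domain of $\sqrt{\cL}$ exactly when the integral is finite. We call $\cL$ \emph{coercive} if $\mathcal D(\cL)\subset E$ and $\Re\langle\cL u,u\rangle\ge\kappa\|u\|_E^2$. In that case
\begin{equation}\label{res}
\|R_\lambda h\|_\lambda\le\kappa^{-1}\|h\|_{\lambda,*}.
\end{equation}

A family $U_\lambda$ has \emph{Gaffney bounds} if
\[
\|\chi_QU_\lambda\chi_{Q'}\|\le Ne^{-\dist(Q,Q')/N\lambda}
\]
for all cubes $Q,Q'$ of side $\lambda$. The family is then uniformly bounded, and it maps functions of polynomial growth to $L^2_{loc}$.

For a coordinate $y$ and real $w$, set $U(w)=e^{iwy}Ue^{-iwy}$. Suppose that $U_\lambda(w)$ has a uniformly bounded holomorphic extension to $|w|<c/\lambda$ for each $y=x_j$, and to $|w|<c/\lambda^2$ for $y=t$. Then Gaffney bounds follow by taking $w$ imaginary. Accordingly, let $r(\lambda)$ be the infimum of those $r\ge\lambda$ such that, for each $y=x_j$, the function $R_\lambda(w)$ extends holomorphically to $|w|<1/r$ with norm at most $2$.

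\begin{lemma}\label{L1}
Let $\cL$ be m-accretive and coercive, and let $0<2-2s<\alpha<1$. Suppose that
\begin{equation}\label{weak}
\|T_\mu f\|\le K(\mu/\lambda)^s\|f\|_\lambda,\qquad 0<\mu\le\lambda,\quad f\in E,
\end{equation}
and that $r(\mu)\le C\mu^\alpha$ for all small $\mu$. Then $r(\lambda)\le N\lambda$ for all $\lambda>0$, where $N$ depends only on $\kappa,K,s$ and $\alpha$.
\end{lemma}

\begin{proof}
Fix $\mu\le\lambda/2$ and put $\e=\mu/\lambda$. We first show that
\begin{equation}\label{bil}
\|T_\mu^*g\|\lesssim\e^s\|g\|_\lambda,\qquad |\langle T_\mu f,g\rangle|\lesssim\e^{2s}\|f\|_\lambda\|g\|_\lambda .
\end{equation}
Let $B_\nu(f,g)=\nu^{-2}\langle T_\nu f,g\rangle$ and $q_\nu(g)=(\Re B_\nu(g,g))^{1/2}$. The resolvent identity gives
\begin{equation}\label{incr}
B_\nu(f,g)-B_{2\nu}(f,g)=\tfrac34\nu^{-2}\langle T_\nu f,T_{2\nu}^*g\rangle ,
\end{equation}
and \eqref{energy} for $\cL^*$ gives $\|T_\nu^*g\|\le\nu q_\nu(g)$. Taking $f=g$ in \eqref{incr}, we find
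\[
q_\nu(g)\le q_{2\nu}(g)+\tfrac34\nu^{-1}\|T_\nu g\|.
\]
Sum this over $\nu=2^k\mu<\lambda$, using \eqref{weak}, $s<1$, and the trivial bound $q_\nu(g)\le\|g\|/\lambda$ for $\nu\ge\lambda$. The result is $\mu q_\mu(g)\lesssim\e^s\|g\|_\lambda$, which proves the first part of \eqref{bil}. That part is trivial for $\lambda/2<\mu\le2\lambda$. Hence the right side of \eqref{incr} is $\lesssim\nu^{-2}(\nu/\lambda)^{2s}\|f\|_\lambda\|g\|_\lambda$, and a second summation proves the other part.

Next, let $X$ be $L^2$ with the equivalent norm
\[
\|f\|_X=\inf_{g\in E}\big(\|g\|_\lambda+\e^{-1}\|f-g\|\big).
\]
Its dual norm satisfies $\max(\|h\|_{\lambda,*},\e\|h\|)\le\|h\|_{X^*}\le\|h\|$. By \eqref{weak}, \eqref{bil} and $\|T_\mu\|\le1$, we have $\|T_\mu\|_{X\to X^*}\lesssim\e^{2s}$. Multiplication by $e^{iwx_j}$ is uniformly bounded on $X$ for real $|w|\le1/\lambda$. Therefore
\[
\|T_\mu(w)\|_{X\to X^*}\lesssim\e^{2s},\qquad -1/\lambda\le w\le1/\lambda .
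\]

Assume now that $r(\mu)\le\lambda$, and fix $a,a'$ with $2-2s<a<a'<\alpha$. In the disc $|w|<1/\lambda$ the function $T_\mu(w)$ is holomorphic, and its norm from $X$ to $X^*$ is at most $3$. Apply the two-constants theorem in each half disc. The harmonic measure of the diameter tends to $1$ at the origin and $2-a<2s$, so
\[
\|T_\mu(w)\|_{X\to X^*}\lesssim\e^{2-a},\qquad |w|\le c/\lambda .
\]
By the Schwarz lemma, $V(w)=(\e^{-2}-1)(T_\mu(w)-T_\mu)$ satisfies
\begin{equation}\label{V}
\|V(w)\|_{X\to X^*}\lesssim\e^{-a}\lambda|w|,\qquad |w|\le c/\lambda .
\end{equation}

Since $(1+\lambda^2\cL)R_\mu=1+(\e^{-2}-1)T_\mu$, we have
\[
G:=\big(1+(\e^{-2}-1)T_\mu\big)^{-1}=\e^2+(1-\e^2)R_\lambda .
\]
By \eqref{res}, $\|G\|_{X^*\to X}\lesssim1$. For real $w$, $G(w)=(G^{-1}+V(w))^{-1}$. By \eqref{V}, the Neumann series extends $G(w)$ holomorphically to $|w|\le c\,\e^a/\lambda$, with $\|G(w)-G\|\le\frac12$ if $c$ is small. In this disc $\|R_\lambda(w)\|\le2$. We have proved that
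\[
\mu\le\lambda/2\ \text{ and }\ r(\mu)\le\lambda\quad\Longrightarrow\quad r(\lambda)\le N(\lambda/\mu)^a\lambda .
\]
Thus there is $\Lambda_*\ge2$, depending only on $\kappa,K,s,\alpha$, such that for all $\Lambda\ge\Lambda_*$
\begin{equation}\label{step}
r(\mu)\le\Lambda\mu\quad\Longrightarrow\quad r(\lambda)\le\Lambda^{a'}\lambda\ \text{ for }\ \Lambda\mu\le\lambda\le2\Lambda\mu .
\end{equation}

Finally, take $\mu_0$ small and $\Lambda_0=C\mu_0^{\alpha-1}$. Define $\mu_{k+1}=\Lambda_k\mu_k$ and $\Lambda_{k+1}=\Lambda_k^{a'}$ for as long as $\Lambda_k\ge\Lambda_*$. By \eqref{step}, $r(\mu_k)\le\Lambda_k\mu_k$. When the process stops,
\[
r(\mu_k)\le\Lambda_*\mu_k,\qquad \mu_k\le\mu_0\Lambda_0^{1/(1-a')}.
\]
The last quantity tends to $0$ with $\mu_0$, because $a'<\alpha$. So the set $\{\mu:r(\mu)\le\Lambda_*\mu\}$ has arbitrarily small elements. By \eqref{step}, together with $\mu$ it contains all the intervals $[\Lambda_*^k\mu,(2\Lambda_*)^k\mu]$, and consecutive ones overlap once $2^k\ge\Lambda_*$. The set is therefore $(0,\infty)$.
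\end{proof}

The next lemma is the argument of \cite{AHLMT}, with the reduction to a Carleson measure arranged as in \cite[Lemma 3.9]{AAAHK} and \cite{EH}. We give the proof, because it matters that the coefficients never appear in it. Except in the proof of Theorem \ref{T2}(ii), we shall take $U_\lambda=T_\lambda$.

\begin{lemma}\label{L2}
Let $\cL$ be injective and m-accretive, with $\mathcal D(\cL)\subset E$ and
\begin{equation}\label{approx}
\|T_\lambda f\|+\lambda\|R_\lambda f\|_E\lesssim\lambda\|f\|_E,\qquad f\in E,\quad\lambda>0 .
\end{equation}
Let $U_\lambda$ be a strongly continuous family with Gaffney bounds and $U_\lambda1=0$. Suppose that for $f\in E$
\begin{equation}\label{close}
\|(T_\lambda-U_\lambda)f\|\lesssim\min(\|T_\lambda f\|,\|U_\lambda f\|)+\lambda e_\lambda(f),
\end{equation}
where $\int_0^\infty e_\lambda(f)^2\,\frac{d\lambda}\lambda\lesssim\|f\|_E^2$. Then $E\subset\mathcal D(\sqrt{\cL})$ and $\|\sqrt{\cL}f\|\lesssim\|f\|_E$.
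\end{lemma}

\begin{proof}
Let $P_\lambda$ be the averaging operator over the dyadic cubes $Q$ with $\lambda\le\delta(Q)<2\lambda$. Let $\Phi(x,t)=x$, and set
\[
\gamma_\lambda=\lambda^{-1}U_\lambda\Phi,\qquad W_\lambda f=\lambda^{-1}U_\lambda f-\gamma_\lambda\cdot P_\lambda\nabla f .
\]
The Gaffney bounds and $U_\lambda1=0$ give $m_Q(|\gamma_\lambda|^2)\lesssim1$ on these cubes. We claim that
\begin{equation}\label{pp}
\int_0^\infty\|W_\lambda f\|^2\,\tfrac{d\lambda}\lambda\lesssim\|f\|_E^2 .
\end{equation}

Let $g=\Delta_jf$. On each of the cubes $Q$, whose spatial center we call $x_Q$,
\[
W_\lambda g=\lambda^{-1}U_\lambda\big(g-m_Q(g)-m_Q(\nabla g)\cdot(x-x_Q)\big).
\]
Use the Gaffney bounds, and Poincar\'e's inequality twice on the dilates of $Q$. For $2^j\lambda\le1$ this gives
\[
\|W_\lambda g\|\lesssim\lambda\big(\|\nabla^2g\|+\|\partial_tg\|+\lambda\|\partial_t\nabla g\|\big)\lesssim\lambda4^j\|g\|.
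\]
For $2^j\lambda>1$ we use the divergence theorem and the trace inequality, in the form
\begin{equation}\label{trace}
|m_Q(\nabla g)|^2\lesssim\delta(Q)^{-1}m_Q(|g|^2)^{\frac12}m_Q(|\nabla g|^2)^{\frac12}+\delta(Q)^{-2}m_Q(|g|^2).
\end{equation}
It gives $\|W_\lambda g\|\lesssim\lambda^{-1}\|g\|+\|P_\lambda\nabla g\|\lesssim(2^j/\lambda)^{1/2}\|g\|$. In both cases
\[
\|W_\lambda\Delta_jf\|\lesssim\min\big(2^j\lambda,(2^j\lambda)^{-1}\big)^{\frac12}\,2^j\|\Delta_jf\|,
\]
and \eqref{pp} follows from Schur's test.

By \eqref{quad}, \eqref{close}, \eqref{pp} and Carleson's lemma, it remains to show that the measure $d\omega=|\gamma_\lambda|^2\,dx\,dt\,d\lambda/\lambda$ satisfies $\omega(\widehat Q)\lesssim|Q|$ for dyadic $Q$, where $\widehat Q=Q\times(0,\delta(Q)]$.

Fix $Q$ and a unit vector $e\in\C^n$. Let $f=\eta\,(x-x_Q)\cdot\overline e$, where $\eta$ is a smooth cut-off adapted to $2Q$ and equal to $1$ on $Q$. Then $\|f\|_E^2\lesssim|Q|$. Put $u=R_{\e\delta(Q)}f$ with $0<\e<1$. By \eqref{approx},
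\[
\|u\|_E^2\lesssim|Q|,\qquad\|u-f\|^2\lesssim\e^2\delta(Q)^2|Q|,\qquad\|\cL u\|^2\lesssim\e^{-2}\delta(Q)^{-2}|Q|.
\]
By \eqref{trace} applied to $u-f$, we can fix $\e$, independently of $Q$ and $e$, so that $\Re\,e\cdot m_Q(\nabla u)\ge\frac34$. Since $\|T_\lambda u\|\le\lambda^2\|\cL u\|$, \eqref{close} and \eqref{pp} give
\begin{equation}\label{test}
\int_0^{\delta(Q)}\|\gamma_\lambda\cdot P_\lambda\nabla u\|^2\,\tfrac{d\lambda}\lambda\lesssim|Q| .
\end{equation}

Select the maximal dyadic cubes $Q'\subset Q$ for which $\Re\,e\cdot m_{Q'}(\nabla u)\le\frac12$ or $|m_{Q'}(\nabla u)|\ge\Theta$, where $\Theta$ is a large constant. Those of the second kind have total measure $\lesssim\Theta^{-2}|Q|$. If $F$ is the part of $Q$ not covered by selected cubes, then
\[
\tfrac34|Q|\le\Re\int_Qe\cdot\nabla u\le\tfrac12|Q|+N|Q|^{\frac12}\big(\Theta^{-2}|Q|+|F|\big)^{\frac12}.
\]
So $|F|\ge c|Q|$ for a suitable $\Theta$. Let $\omega_e$ be the restriction of $\omega$ to the set where $\big|\gamma_\lambda-|\gamma_\lambda|e\big|\le|\gamma_\lambda|/4\Theta$. At points of this set in $\widehat Q\setminus\bigcup\widehat{Q'}$ we have $|\gamma_\lambda\cdot P_\lambda\nabla u|\ge|\gamma_\lambda|/4$. Hence, by \eqref{test},
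\[
\omega_e(\widehat Q)\le N|Q|+\sum\omega_e(\widehat{Q'}),\qquad\sum|Q'|\le(1-c)|Q|.
\]
The side lengths are at least halved at each step, so iteration exhausts $\widehat Q$ and gives $\omega_e(\widehat Q)\lesssim|Q|$. Finitely many $e$ suffice to cover all directions.
\end{proof}

We now return to the operator \eqref{op}, beginning with its construction. Let $y=x_j$. Since $\D_k$ is skew-symmetric, the form of $L_k(w)-L_k$ is
\[
iw\int\big(\overline v\,\A_k\nabla u\cdot e_j-u\,\A_ke_j\cdot\nabla\overline v-\D_ke_j\cdot\nabla(u\overline v)\big)+w^2\int(\A_ke_j\cdot e_j)\,u\overline v .
\]
In the term with $\D_k$, insert into $u\overline v$ a smooth partition of unity at the unit scale, and subtract from $\D_k$ its mean on the support of each piece. If $W$ is uniformly locally in $L^p$ and $\theta=n/p$, the inequalities of H\"older and Gagliardo--Nirenberg give
\[
\|Wu\|\le C\big(\|u\|+\|u\|^{1-\theta}\|\nabla u\|^\theta\big)\le C(1+\lambda^{-\theta})\|u\|_\lambda .
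\]
Thus, by \eqref{loc}, for $\lambda\le1$ and uniformly in $k$,
\[
\lambda^2|\langle(L_k(w)-L_k)u,v\rangle|\le C\big(\lambda^{1-\theta}|w|+\lambda^{2-\theta}|w|^2\big)\|u\|_\lambda\|v\|_\lambda .
\]
For $\lambda>1$ there is a similar bound, with a constant depending on $\lambda$. When the factor on the right is at most $\kappa/2$, the Lax--Milgram lemma inverts $1+\lambda^2L_k(w)$, and the inverse has norm at most $2$. So for $L_k$, uniformly in $k$, the number $r(\lambda)$ is finite for each $\lambda$, and
\begin{equation}\label{apriori}
r(\lambda)\le C\lambda^{1-n/p},\qquad\lambda\le1 .
\end{equation}

If $f$ has compact support, the functions $(1+L_k)^{-1}f$ are therefore bounded in $H^1$ and have uniformly small tails. A subsequence of these resolvents converges strongly, say to $R$, and $u=Rf$ solves $u-\nabla\cdot((\A+\D)\nabla u)=f$ in the sense of distributions. In particular $R$ is injective, and $L=R^{-1}-1$ is m-accretive. This proves existence.

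Now let $L$ be any such limit. Weak lower semicontinuity shows that $L$ and $L^*$ are coercive, and
\begin{equation}\label{distr}
\langle Lu,g\rangle=\int(\A+\D)\nabla u\cdot\nabla\overline g,\qquad u\in\mathcal D(L),\quad g\in C_0^\infty .
\end{equation}
The bounds for $r(\lambda)$ pass to the limit by Montel's theorem. The resolvents of $L_k$ and $L_k^*$ preserve constants, as the coefficients are bounded \cite{AHLMT}. Their off-diagonal decay is uniform in $k$, and so
\begin{equation}\label{cons}
T_\lambda1=T_\lambda^*1=0 .
\end{equation}

Suppose that (i) holds. On $C_0^\infty$ the forms with $\D$ and $\D'$ agree. By \eqref{distr} and the uniqueness of weak solutions, $L$ is the operator of \cite{EH} with coefficients $\A+\D'$. That paper gives \eqref{kato} for $L$ and $L^*$. Then, for $u\in\mathcal D(L)$,
\[
\kappa\|\nabla u\|^2\le|\langle\sqrt Lu,\sqrt{L^*}u\rangle|\lesssim\|\sqrt Lu\|\,\|\nabla u\|,
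\]
and likewise for $L^*$. As $\mathcal D(L)$ is a core for $\sqrt L$, (ii) follows. Clearly (ii) implies (iii). From (iii) and the functional calculus, $\|f-e^{-tL}f\|\lesssim\sqrt t\,\|\nabla f\|$. Splitting $f$ at the frequency $t^{-1/2}$ gives (iv).

Suppose finally that (iv) holds. Since
\[
T_\mu=\int_0^\infty e^{-\sigma}\big(1-e^{-\sigma\mu^2L}\big)\,d\sigma
\]
and $\lambda^s\|(-\Delta)^{s/2}f\|\le\|f\|_\lambda$, we have \eqref{weak}. If $s=1$, we decrease it slightly in \eqref{weak}. Our assumption on $s$ says that $2-2s<1-n/p$. By \eqref{apriori} and Lemma \ref{L1}, $T_\lambda$ and $T_\lambda^*$ have Gaffney bounds with constants depending only on $n,p,s,\kappa,K$.

To verify \eqref{approx}, consider the seminorm $q(f)=(\Re\langle T_\lambda f,f\rangle)^{1/2}$. We claim that $q(f)\lesssim\lambda\|\nabla f\|$. It suffices to treat real $f$. Poincar\'e's inequality gives $q(f-P_\lambda f)\lesssim\lambda\|\nabla f\|$. For the cubes which define $P_\lambda$, put $k(Q,Q')=\Re\langle T_\lambda\chi_{Q'},\chi_Q\rangle$. The row and column sums of $k$ vanish by \eqref{cons}. Hence
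\[
q(P_\lambda f)^2=-\tfrac12\sum_{Q,Q'}k(Q,Q')\,\big(m_Q(f)-m_{Q'}(f)\big)^2\lesssim\lambda^2\|\nabla f\|^2,
\]
by the Gaffney bounds and Poincar\'e's inequality. This proves the claim. The seminorm $q$ is the same for $L$ and $L^*$, so \eqref{energy} and coercivity give \eqref{approx} for both operators.

By Lemma \ref{L2}, \eqref{kato} holds for $L$ and for $L^*$. Thus, for $f,g\in C_0^\infty$,
\[
\Big|\int(\A+\D)\nabla R_\lambda f\cdot\nabla\overline g\Big|=|\langle\sqrt LR_\lambda f,\sqrt{L^*}g\rangle|\lesssim\|\nabla f\|\,\|\nabla g\|,
\]
where we used \eqref{distr} and \eqref{approx}. As $\lambda\to0$, $R_\lambda f$ tends to $f$ weakly in $H^1$, and we obtain \eqref{form}.

We now use two facts from \cite[Theorem I]{MV}. First, \eqref{form} forces the symmetric part $\A^s$ of the coefficient matrix to be bounded. Second, a divergence-free field $\bb$ with $|\langle\bb\cdot\nabla f,g\rangle|\le N\|\nabla f\|\|\nabla g\|$ is the divergence of a skew-symmetric matrix with $BMO$ norm $\lesssim N$. By our normalization, $\A=\A^s+i\mathbf B$ with $\mathbf B$ real and skew-symmetric. Applying \eqref{coer} to $\xi$ and to $\overline\xi$ gives $|\mathbf B|\le|\A^s|$. So $\A$ is bounded, and \eqref{form} holds for $\D$ alone. The second fact, with $\bb=\nabla\cdot\D$, gives (i). This proves Theorem \ref{T1}.\qed

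\section{Proof of Theorem \ref{T2}}\label{S3}

We first replace the two compensated compactness estimates used in \cite{EH} by space-time versions.

\begin{lemma}\label{L3}
If $\nabla\cdot\bb=0$ and $\|\bb\|_*<\infty$, then for $f,g\in C_0^\infty(\R^{n+1})$
\begin{align}
|\langle\bb,fg\rangle|&\lesssim\|\bb\|_*\big(\|f\|\,\|g\|_E+\|f\|_E\|g\|\big),\label{M}\\
|\langle\bb\cdot\nabla f,g\rangle|&\lesssim\|\bb\|_*\big(\|\nabla f\|\,\|g\|_E+\|f\|_E\|\nabla g\|\big).\label{F}
\end{align}
\end{lemma}

\begin{proof}
Let $\|\bb\|_*=1$. Take $\phi\in C_0^\infty$, and let $\phi_j=2^{j(n+2)}\phi(2^jx,4^jt)$. Then \eqref{bmo} gives $\|\phi_j*\bb\|_\infty\lesssim2^j$. Also, for every cube $Q$,
\[
\sum_{2^{-j}\le\delta(Q)}4^{-j}\int_Q|\phi_j*\bb|^2\lesssim|Q| .
\]
To see this, pair with finitely many $h_j\in L^2(Q)$. The function $g=\sum2^{-j}\phi_j(-\,\cdot)*h_j$ is smooth and supported in a fixed dilate of $Q$, and $\|g\|_E^2\lesssim\sum\|h_j\|^2$ by Plancherel's theorem. So \eqref{bmo} applies to it. The constants grow polynomially with the size of the support of $\phi$. By a partition of unity, both estimates therefore hold for Schwartz functions $\phi$. Carleson's lemma now gives
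\begin{equation}\label{carl}
\sum_j4^{-j}\big(\|S_{j+2}\bb\;S_jh\|^2+\|S_{j+2}\bb\;S_{j-1}h\|^2\big)\lesssim\|h\|^2 .
\end{equation}

Write $fg=\sum_j(S_jf\,\Delta_jg+\Delta_jf\,S_{j-1}g)$. Against the $j$th term we may replace $\bb$ by $S_{j+2}\bb$. The low frequency remainder $\langle\bb,S_jf\,S_jg\rangle$ is $O(2^j)$, and so disappears as $j\to-\infty$. Since $\sum4^j\|\Delta_jg\|^2\lesssim\|g\|_E^2$, \eqref{M} follows from \eqref{carl}. For \eqref{F}, decompose $\overline g\,\nabla f$ in the same way. The first sum is $\lesssim\|\nabla f\|\|g\|_E$. In the second,
\[
\int S_{j+2}\bb\cdot\nabla\Delta_jf\;S_{j-1}\overline g=-\int S_{j+2}\bb\cdot S_{j-1}\nabla\overline g\;\Delta_jf,
\]
because $\nabla\cdot\bb=0$. This sum is $\lesssim\|\nabla g\|\|f\|_E$.
\end{proof}

Suppose that $\|\bb\|_*<\infty$. By \eqref{F}, $\cH$ maps $E$ to its dual, with $|\langle\cH f,g\rangle|\lesssim\|f\|_E\|g\|_E$. The terms $\partial_t$ and $\bb\cdot\nabla$ are skew-adjoint. We use the hidden coercivity of \cite{Kap,Ny,AEN}. Let $H$ have symbol $i\operatorname{sgn}\tau$. Then $\Re\langle u,Hu\rangle=0$, and by \eqref{F}
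\begin{equation}\label{hidden}
\Re\langle\cH u,(1+\sigma H)u\rangle\ge\kappa\|\nabla u\|^2+\sigma\|D_t^{1/2}u\|^2-N\sigma\|\nabla u\|\|u\|_E\ge c\|u\|_E^2
\end{equation}
for a small fixed $\sigma>0$. By the Lax--Milgram lemma, $1+\lambda^2\cH$ is an isomorphism from $E$ to its dual, and
\begin{equation}\label{pres}
\|(1+\lambda^2\cH)^{-1}h\|_\lambda\lesssim\|h\|_{\lambda,*}.
\end{equation}
The part of $\cH$ in $L^2$, which we still call $\cH$, is thus m-accretive. It is injective, and its adjoint is $-\partial_t-\nabla\cdot(\A^*\nabla\ )-\bb\cdot\nabla$.

For $y=x_j$, the drift contributes $-iwb_j$ to $\cH(w)-\cH$. So \eqref{M} gives
\begin{equation}\label{pmod}
\lambda^2|\langle(\cH(w)-\cH)u,v\rangle|\lesssim(\lambda|w|+\lambda^2|w|^2)\|u\|_\lambda\|v\|_\lambda .
\end{equation}
For $y=t$, $\cH(w)-\cH=-iw$. By \eqref{pres} and a Neumann series, the conjugated resolvents extend holomorphically to $|w|<c/\lambda$ and $|w|<c/\lambda^2$ respectively, with the bound \eqref{pres}. In particular the resolvents have Gaffney bounds.

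If instead $\bb$ is bounded, we use $|\langle\bb\cdot\nabla f,g\rangle|\le\|\bb\|_\infty\|\nabla f\|\|g\|$. The construction of $\cH$ is the same, and \eqref{pres} and \eqref{pmod} hold with constants depending on an upper bound for $\lambda\|\bb\|_\infty$.

In either case the resolvent preserves constants. Indeed, let $g\in L^2$ have compact support, and let $v=(1+\lambda^2\cH^*)^{-1}g$. By the holomorphic extension, $e^{\pm\gamma y}v\in E$ for each coordinate $y$ and some $\gamma>0$. Let $\eta_\rho$ be a smooth cut-off equal to $1$ on the cube of side $\rho$ centered at the origin. Then $\cH\eta_\rho$ vanishes inside that cube, and its dual norm grows polynomially in $\rho$. Hence
\begin{equation}\label{pcons}
\langle\eta_\rho-(1+\lambda^2\cH)^{-1}\eta_\rho,g\rangle=\lambda^2\langle\cH\eta_\rho,v\rangle\longrightarrow0\qquad(\rho\to\infty).
\end{equation}

We can now prove (i). For $\cL=\cH$ we have $T_\lambda f=\lambda^2R_\lambda\cH f$, and \eqref{pres} gives $\|T_\lambda f\|_\lambda\lesssim\lambda\|f\|_E$. This implies \eqref{approx}. Lemma \ref{L2} gives the upper bound in \eqref{pkato}, and the same argument applies to $\cH^*$. For $u\in\mathcal D(\cH)$, \eqref{hidden} then gives
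\[
\|u\|_E^2\lesssim\|\sqrt{\cH}u\|\,\|\sqrt{\cH^*}(1+\sigma H)u\|\lesssim\|\sqrt{\cH}u\|\,\|u\|_E .
\]
As $\mathcal D(\cH)$ is a core for $\sqrt{\cH}$, this identifies the domain and proves the lower bound. The case of $\cH^*$ is identical.

In (ii) the operator $\cH$ is not coercive, so Lemma \ref{L1} does not apply to it. We work instead with
\[
\cL=\cH+|\partial_t|,
\]
where $|\partial_t|$ has symbol $|\tau|$. Both $\cL$ and $\cL^*$ are coercive and m-accretive, and \eqref{res} holds for all $h$ in the dual of $E$. From here on $R_\lambda$ and $T_\lambda$ refer to $\cL$.

Given $f\in E$, let $g=(1+\lambda^2\cH)^{-1}f$. By \eqref{pkato} and the functional calculus,
\[
\|f-g\|=\lambda^2\|\cH g\|\lesssim\lambda\|f\|_E,\qquad\|g\|_E\le K^2\|f\|_E .
\]
Since
\[
\cL g=\cH g+|\partial_t|g,\qquad\cL^*g=-\cH g+|\partial_t|g-\nabla\cdot((\A+\A^*)\nabla g),
\]
both $\lambda^2\|\cL g\|_{\lambda,*}$ and $\lambda^2\|\cL^*g\|_{\lambda,*}$ are $\lesssim\lambda\|f\|_E$. The identity $R_\lambda f-g=R_\lambda(f-g-\lambda^2\cL g)$ and \eqref{res} give $\|R_\lambda f-g\|_\lambda\lesssim\lambda\|f\|_E$, and similarly for $R_\lambda^*$. So \eqref{approx} holds for $\cL$ and $\cL^*$, with constants independent of $\|\bb\|_\infty$.

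In particular \eqref{weak} holds with $s=\frac34$. Moreover $\cL(w)-\cL=\cH(w)-\cH$ for $y=x_j$, so that \eqref{res} and \eqref{pmod} give $r(\mu)\le C\mu$ for small $\mu$. By Lemma \ref{L1} with $\alpha=\frac34$,
\begin{equation}\label{range}
r(\lambda)\lesssim\lambda,\qquad\lambda>0 .
\end{equation}

Because $|\partial_t|$ is nonlocal, we truncate it to obtain decay in time. Let $J_\lambda$ have symbol
\[
m_\lambda(\tau)=\frac1\pi\int_{|h|<\lambda^2}\frac{1-\cos\tau h}{h^2}\,dh .
\]
Its kernel is supported in $|t|\le\lambda^2$, and it annihilates constants. The symbol of $I_\lambda=\lambda^2(|\partial_t|-J_\lambda)$ lies between $0$ and $N\min(1,\lambda^2|\tau|)$. Hence $e_\lambda(f)=\lambda^{-1}\|I_\lambda f\|$ satisfies $\int_0^\infty e_\lambda(f)^2\,\frac{d\lambda}\lambda\lesssim\|f\|_E^2$. Define
\[
R'_\lambda=\big(1+\lambda^2(\cH+J_\lambda)\big)^{-1},\qquad U_\lambda=1-R'_\lambda .
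\]
The operators $R'_\lambda$ are contractions, and
\[
T_\lambda-U_\lambda=R'_\lambda I_\lambda R_\lambda=R_\lambda I_\lambda R'_\lambda .
\]
This gives \eqref{close}.

Next, $R'_\lambda=(1-R_\lambda I_\lambda)^{-1}R_\lambda$, and $(1-R_\lambda I_\lambda)^{-1}=1+R'_\lambda I_\lambda$ is uniformly bounded. For $y=x_j$, the operator $I_\lambda$ commutes with $e^{iwy}$, while $\|R_\lambda(w)-R_\lambda\|\lesssim\lambda|w|$ by \eqref{range}. So $R'_\lambda(w)$ has a bounded holomorphic extension to $|w|<c/\lambda$. For $y=t$, conjugation adds to $\cH+J_\lambda$ the multiplier
\[
-iw+m_\lambda(\tau-w)-m_\lambda(\tau).
\]
This is $O(|w|)$ for complex $|w|\le\lambda^{-2}$, because $m_\lambda'$ is uniformly bounded on the strip $|\Im\tau|\le\lambda^{-2}$. Thus $U_\lambda$ has Gaffney bounds, with constants independent of $\|\bb\|_\infty$. Since $J_\lambda$ has finite range, the argument for \eqref{pcons} applies to $\cH+J_\lambda$ and gives $U_\lambda1=0$. All of this also holds for the adjoints.

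Lemma \ref{L2} now applies to $\cL$ and to $\cL^*$. For $f\in\mathcal D(\cL)$ and $g\in E$ we obtain
\[
|\langle\cL f,g\rangle|=|\langle\sqrt{\cL}f,\sqrt{\cL^*}g\rangle|\lesssim\|f\|_E\|g\|_E .
\]
The domain of $\cL$ is dense in $E$, so this holds for all $f\in E$. The terms of $\cL$ other than the drift obey the same bound, and therefore
\[
|\langle\bb\cdot\nabla f,g\rangle|\lesssim\|f\|_E\|g\|_E .
\]
Given a cube $Q$ and $g\in C_0^\infty(Q)$, we test as in \cite{MV} with $f=\eta\,(x-x_Q)_j$, where $\eta$ is a cut-off adapted to $2Q$ and equal to $1$ on $Q$. Then $\|f\|_E\lesssim|Q|^{1/2}$ and $\langle\bb\cdot\nabla f,g\rangle=\langle b_j,g\rangle$. This is \eqref{bmo}, with $\|\bb\|_*\le N(n,\kappa,K)$, and Theorem \ref{T2} is proved.\qed

\end{document}
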